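# The sharp roughness threshold for the gauge-covariant wave equation with white noise forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Rodnianski proved global well-posedness of a gauge-covariant wave equation on $\mathbb T^2$ whose vector potential is generated by a space-time white noise current. They asked what happens for a rougher current $\langle\nabla\rangle^\gamma\xi$, $\gamma>0$. We prove global well-posedness for every $\gamma<3/8$, and we show that convergence fails at $\gamma=3/8$, even for smooth data and in the weakest spatial topology. In dimension $d\ge3$ we prove global well-posedness for $\gamma<(3-d)/2$. For $d=3$ this covers every $\gamma<0$, with no renormalization. In all these cases the solution operators converge in operator norm, and for this property the range of $\gamma$ is optimal in every dimension.

## 1. Introduction

### The model

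Let $d\ge2$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Write $f=\sum_k\hat f(k)e^{ik\cdot x}$, $\mathcal H^s=H^s\times H^{s-1}$ and $\phi[t]=(\phi(t),\partial_t\phi(t))$. The metric has signature $(-,+,\dots,+)$.

Let $W_k$, $k\in\mathbb Z^d$, be jointly Gaussian, two-sided, $\mathbb C^d$-valued Brownian motions with $W_{-k}=\overline{W_k}$ and $\mathbb E[dW_k^i\,dW_l^j]=\delta_{ij}\delta_{k+l,0}\,dt$. For $\gamma\in\mathbb R$ define the conserved current
$$J^j=\sum_k\langle k\rangle^\gamma e^{ik\cdot x}\,\partial_tW^j_k,\qquad \partial_tJ^0=-\partial_jJ^j,\qquad J^0|_{t=0}=0 .$$
Let $\zeta=\partial_tZ$ be an independent complex space-time white noise. Fix $\rho\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$. For dyadic $N$ and a constant $c_N\in\mathbb R$, consider
$$\begin{aligned}\partial_\mu\partial^\mu A_N^\nu&=\rho(|\nabla|/N)J^\nu, & A_N[0]&=0,\\ (D_\mu D^\mu+c_N|t|)\phi_N&=\zeta, & \phi_N[0]&=(\phi_0,\phi_1),\end{aligned}\tag{1}$$
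where $D_\mu=\partial_\mu+iA_{N,\mu}$. The Lorenz condition $\partial_\mu A_N^\mu=0$ holds automatically.

The potential $A_N$ is a trigonometric polynomial in $x$ and is $C^1$ in $t$. Hence (1) has a unique global solution. The equation with $\zeta=0$ has a propagator $S_N(t,r):\phi[r]\mapsto\phi[t]$, bounded on every $\mathcal H^s$. Put
$$w_N(k)=\langle k\rangle^\gamma\rho(|k|/N),\qquad c_N^*=\frac{d-3}{2}\sum_{k\neq0}\frac{w_N(k)^2}{|k|^2},\qquad \alpha=\gamma+\frac d2-1 .$$
The limiting potential has spatial regularity just below $-\alpha$.

### Previous results

Bringmann and Rodnianski [BR] introduced the model. For $d=2$, $\gamma=0$ and data in $\mathcal H^{1/4}$, they proved that the renormalized solutions $(A_N[t],\phi_N[t])$ converge almost surely in $C([-T,T];\mathcal H^{-\delta})$ for all $T,\delta>0$. They remark that $\gamma<0$ is easier and pose $\gamma>0$ as an open problem. They also observe that $d=3$, $\gamma=0$ is critical for the probabilistic scaling. I know of no later result on this model.

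The arXiv version of [BR] has the coefficient $1+\frac32$ in the counterterm. Since $A_0=-A^0$, the time component enters with the opposite sign, giving $1-\frac32$; see (5) below. This does not affect their argument.

The closest work on rough noise is by Li and Ren [LR]. They prove local well-posedness of the scalar cubic wave equation on $\mathbb T^2$ forced by $\langle\nabla\rangle^\gamma\xi$, where $\xi$ is space-time white noise and $\gamma<3/8$. That equation has no first-order interaction.

### New results

Define
$$\gamma_d=\begin{cases}3/8,&d=2,\\(3-d)/2,&d\ge3,\end{cases}\qquad s_*=\begin{cases}\max(0,\gamma,2\gamma-\frac14),&d=2,\\ \max(0,\alpha),&d\ge3.\end{cases}$$
Then $s_*<1/2$ exactly when $\gamma<\gamma_d$.

**Theorem 1.** *Let $d\ge2$, $\gamma<\gamma_d$ and $c_N=c_N^*$. Almost surely, the following hold for all $T>0$.*

*(i) For $s_*<s<1-s_*$, the propagators $S_N(t,r)$ converge in the operator norm of $\mathcal H^s$, uniformly for $t,r\in[-T,T]$, at a polynomial rate in $N$.*

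*(ii) For every $s>s_*$, every $(\phi_0,\phi_1)\in\mathcal H^s$ and every $\delta>0$, the pair $(A_N[t],\phi_N[t])$ converges in*
$$C([-T,T];\mathcal H^{-\alpha-\delta})\times C([-T,T];\mathcal H^{1-d/2-\delta}).$$

*The limits do not depend on $\rho$.*

For $d=2$, $\gamma=0$, this lowers the regularity required of the data from $1/4$ to any $s>0$. For $d=3$ we have $c_N^*=0$.

**Theorem 2.** *Let $(c_N)$ be any real sequence and let $T>0$.*

*(a) Let $d=2$, $3/8\le\gamma<1/2$ and $(\phi_0,\phi_1)=(1,0)$. With or without the forcing $\zeta$, no subsequence of the processes $t\mapsto\int_{\mathbb T^2}\partial_t\phi_N\,dx$ is tight in $C([0,T])$. In particular, no subsequence of $\phi_N[t]$ converges in law in $C([0,T];\mathcal H^s)$ for any $s\in\mathbb R$.*

*(b) Let $d\ge2$, $\gamma\ge(3-d)/2$ and $s\in\mathbb R$. No subsequence of $S_N(T,0)$ is Cauchy in probability in the operator norm of $\mathcal H^s$.*

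Thus the propagators converge in norm on some $\mathcal H^s$, locally uniformly in time, **if and only if $\gamma<\gamma_d$**. The failure in (a) concerns the actual solutions. It occurs before the variance blowup (in the sense of [OT]) of the Wick square of $A$, which happens at $\gamma=1/2$. Part (b) concerns only the operator norm. In particular, convergence of individual solutions in weaker topologies for $d=3$, $\gamma=0$ remains open.

### Method

We rewrite (1) as a linear Young differential equation driven by an operator-valued path. The use of Young and rough integration in the interaction representation is due to Gubinelli [Gu]. Chapouto, Li and Oh [CLO] combine it with the random tensor estimates of [DNY] for wave equations with multiplicative noise.

For the first-order term we use the Lorenz condition, as in [BR], together with a null structure in the sense of [KM]. The possibility of a gain from null structure was suggested in [BR]. Our bound for the quadratic term is a relative of the random operator bound in [LR], where the exponent $2\gamma-\frac14$ also appears. No ansatz is needed for $\zeta$, which is handled by a Hilbert–Schmidt estimate.

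**Notation.** The letters $K,L,M,N$ denote dyadic integers. We write $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$, using the operator norm when $Y$ is an operator. Implicit constants may depend on $T$, $p$, $\rho$ and fixed exponents, but not on $N$. For $0<h\le1$ set
$$\mathsf m_h(\Omega)=\min(h,|\Omega|^{-1}).$$
Then $|\int_Ie^{it\Omega}dt|\le2\mathsf m_h(\Omega)$ for every interval $I$ of length at most $h$.

## 2. Three tools

The first lemma is a form of the random tensor estimate of [DNY]. Its proof by iterating the noncommutative Khintchine inequality is known; see [BLNH, Ka].

**Lemma 3.** *Let $q\in\{1,2\}$ and let*
$$Y_{ml}=\sum_{k_1+\dots+k_q=m-l}\int f_{m,l,\mathbf k}(r_1,\dots,r_q)\cdot dW_{k_1}(r_1)\otimes\dots\otimes dW_{k_q}(r_q)$$
*be a matrix of Wiener–Itô integrals with finitely many nonzero deterministic kernels. Put $F=\|f_{m,l,\mathbf k}\|_{L^2}$. Suppose that $\sum F^2\le\Sigma^2$ whenever the sum over $(m,l,\mathbf k)$ is taken with one of the following held fixed: $l$; $m$; or, if $q=2$, either $l+k_1$ or $l+k_2$. Suppose also that at most $\mathcal N$ values of $l$ occur, or at most $\mathcal N$ values of $m$. Then, for $2\le p<\infty$,*
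$$\|Y\|_p\lesssim_p\mathcal N^{1/p}\Sigma .$$

*Proof.* For independent standard real Gaussians $g_i$, the noncommutative Khintchine inequality [LP] gives
$$\Big(\mathbb E\Big\|\sum_ig_iB_i\Big\|_{S_p}^p\Big)^{1/p}\lesssim_p\Big\|\Big(\sum_iB_iB_i^*\Big)^{1/2}\Big\|_{S_p}+\Big\|\Big(\sum_iB_i^*B_i\Big)^{1/2}\Big\|_{S_p}.$$
The terms on the right are the Schatten norms of the block row and the block column formed by the $B_i$.

Expand the noise in a real orthonormal basis. If $q=2$, we first decouple. Let $g'$ be an independent copy of $g$, and let $u,u'=(g\pm g')/\sqrt2$. Then $g_ig_j-\delta_{ij}$ is the conditional expectation, given $g$, of
$$g_ig_j-g_i'g_j'=u_iu'_j+u'_iu_j .$$
By Jensen's inequality it suffices to treat the chaos $u_iu'_j$.

Applying the Khintchine inequality $q$ times bounds $\|Y\|_p$ by the $S_p$ norms of $2^q$ deterministic operators. In each of them, the noise indices in a set $\mathcal I\subset\{1,\dots,q\}$ are grouped with $l$ and the others with $m$. These norms are invariant under a unitary change of basis in each noise index, so we may use the Fourier basis in $x$.

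Each operator is then block diagonal with respect to $l+\sum_{i\in\mathcal I}k_i=m-\sum_{i\notin\mathcal I}k_i$. Every block has Hilbert–Schmidt norm at most $\Sigma$, so the operator norm is at most $\Sigma$. The total Hilbert–Schmidt norm is at most $\mathcal N^{1/2}\Sigma$. Hence the $S_p$ norm is at most $\mathcal N^{1/p}\Sigma$. ∎

Let $\vartheta=1/2$ if $d=2$. If $d\ge3$, let $\vartheta\in(0,1)$ be arbitrary. The next lemma is a variant of the counting estimates in [BR].

**Lemma 4.** *Uniformly in $z\in\mathbb R$, $n\in\mathbb Z^d$, $0<h\le1$ and $(\sigma_1,\sigma_2)\in\{0,\pm1\}^2\setminus\{(0,0)\}$,*
$$\text{(a)}\quad\sum_{|k|\le K}\mathsf m_h(z\pm\langle n+k\rangle)^2\lesssim K^{d-1}h,$$
$$\text{(b)}\quad\sum_{|k|\le K}\mathsf m_h(z+\sigma_1|k|+\sigma_2|n-k|)^2\lesssim K^dh^{2-\vartheta}\min(K,\langle n\rangle)^{-\vartheta}.$$

*Proof.* Since $h\le 1$, we have $\mathsf m_h(\Omega+O(1))\asymp\mathsf m_h(\Omega)$. We may therefore replace the sums by integrals over $|k|\lesssim K$, and $\langle n+k\rangle$ by $|n+k|$. Any sphere meets this ball in area $O(K^{d-1})$, and $\int_{\mathbb R}\mathsf m_h^2=4h$. This proves (a).

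The trivial bound $K^dh^2$ gives (b) for $n=0$. Interpolating it with (a) gives (b) for $\sigma_2=0$.

In the remaining case, fix $r=|k|$. If the phase has modulus at most $D$, then $|n-k|$ lies in an interval of length $2D$. By the law of cosines, $\cos\angle(k,n)$ lies in an interval of length $4D/\min(r,|n|)$. The corresponding directions have measure $\lesssim(D/\min(r,|n|))^\vartheta$. Multiply by $D^{-2}$, sum over $D=2^j/h$ with $j\ge0$, and integrate against $r^{d-1}dr$. ∎

For $\beta\in(1/2,1)$ and an operator-valued path $X$ on an interval $I$, put
$$|X|_I=|I|^\beta\sup_{t\ne t'\in I}\frac{\|X(t)-X(t')\|}{|t-t'|^\beta}.$$
We use Kolmogorov's criterion in the following form. If $X$ is continuous and $\|X(t)-X(t')\|_p\le B|t-t'|^{\beta'}$ on $I$, with $\beta'-1/p>\beta$, then $\big\||X|_I\big\|_p\lesssim B|I|^{\beta'}$.

**Lemma 5.** *Let $X(t)=\int_0^tV$, where $V$ is a strongly continuous family of bounded operators on a Hilbert space. Let $\partial_tU(t,r)=V(t)U(t,r)$ and $U(r,r)=1$.*

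*(a) On sets where $|X|_{[0,T]}$ is bounded, the map $X\mapsto U(\cdot,r)$ is bounded and Lipschitz into the operator-valued $C^\beta([0,T])$, uniformly in $r\in[0,T]$.*

*(b) Let $t\in I=[0,h]$. For two such paths, $\|\int_0^tdX\,X'\|\lesssim|X|_I|X'|_I$. If $|X|_I$ is below a constant depending only on $\beta$, then*
$$\Big\|U(t,0)-1-X(t)-\int_0^tdX\,X\Big\|\lesssim|X|_I^3 .$$

*Proof.* Young's inequality [Yo] states that
$$\Big\|\int_{t_1}^{t_2}dX\,Y-(X(t_2)-X(t_1))Y(t_1)\Big\|\lesssim_\beta|X|_{[t_1,t_2]}|Y|_{[t_1,t_2]}.$$
So for $r\in I$, the map $Y\mapsto\int_r^\cdot dX\,Y$ has norm $O(|X|_I)$ with respect to $\sup_I\|Y\|+|Y|_I$. The Neumann series gives (b), and gives (a) on short intervals. Concatenating a bounded number of such intervals gives (a). ∎

## 3. Reduction to a Young equation

In Sections 3–6 we assume $\alpha<1/2$ and work on $[0,T]$. Negative times follow by time reflection and the identity $S_N(t,r)=S_N(t,0)S_N(0,r)$. We often omit the index $N$. Fix exponents with
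$$b\ge\alpha,\qquad 0<b<a<\min(s,1-s),\qquad 2b\neq\vartheta.$$
In particular $a<1/2$ and $|w(k)|\le\langle k\rangle^{b+1-d/2}$.

### The potential

Write $\mathbf A=(A^1,\dots,A^d)$ and $\omega=k/|k|$. For $k\ne0$,
$$\begin{aligned}\hat{\mathbf A}(t,k)&=-\frac{w(k)}{|k|}\int_0^t\sin((t-r)|k|)\,dW_k(r),\\ \hat A^0(t,k)&=\frac{iw(k)}{|k|}\int_0^t\big(1-\cos((t-r)|k|)\big)\,\omega\cdot dW_k(r).\end{aligned}\tag2$$
The zero mode of $A^0$ vanishes, and that of $\mathbf A$ is $\bar A(t)=-\int_0^t(t-r)\,dW_0(r)$. Put $B_k^\sigma(t)=\int_0^te^{-i\sigma r|k|}dW_k(r)$. Then, for $v\in\mathbb R^d$,
$$\hat A^0+v\cdot\hat{\mathbf A}=\frac{iw(k)}{|k|}\Big(\omega\cdot B^0_k+\frac12\sum_{\sigma=\pm1}e^{i\sigma t|k|}(\sigma v-\omega)\cdot B_k^\sigma\Big).\tag3$$

Let $\mathcal C^z=B^z_{\infty,\infty}$. By Itô's isometry, for $0\le\theta\le1/2$,
$$\mathbb E|\hat A(t,k)-\hat A(t',k)|^2\lesssim\langle k\rangle^{2\alpha-d}(\langle k\rangle|t-t'|)^{2\theta}.$$
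The same bound holds for $\langle k\rangle^{-1}\partial_t\hat A$. Gaussian moment bounds, Besov embedding and Kolmogorov's criterion give the following standard consequence. For every $a'>\alpha$ and all sufficiently small $\theta>0$,
$$\Big\|\,\|A_{2N}-A_N\|_{C^\theta_t\mathcal C^{-a'}}+\|\partial_t(A_{2N}-A_N)\|_{C_t\mathcal C^{-a'-1}}\Big\|_p\lesssim N^{-\theta}.\tag4$$

Let $\tilde A$ be $A$ with its zero mode removed, and let $Q=\tilde A_\mu\tilde A^\mu-\mathbb E[\tilde A_\mu\tilde A^\mu]$. By (2),
$$\mathbb E[\tilde A_\mu\tilde A^\mu]=\sum_{k\neq0}\frac{w(k)^2}{|k|^2}\int_0^t\big(d\sin^2(r|k|)-(1-\cos(r|k|))^2\big)dr=c_N^*t+r_N(t),\tag5$$
where
$$r_N(t)=\sum_{k\ne0}\frac{w(k)^2}{|k|^3}\Big(2\sin(t|k|)-\frac{d+1}4\sin(2t|k|)\Big).$$
Since $\alpha<1/2$, the functions $r_N$ converge uniformly, at rate $N^{2\alpha-1}$. Thus
$$A_\mu A^\mu=Q+c_N^*t+R,\qquad R=2\bar A\cdot\tilde{\mathbf A}+|\bar A|^2+r_N .$$
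The remainder $R$ converges in $C_t\mathcal C^{-a}$, in all moments and at a polynomial rate.

### A first-order system

Let $P_L$ be the sharp projection onto $L\le\langle k\rangle<2L$. Split multiplication by $f$ as $\Pi_f+\Pi'_f$, where
$$\Pi_f=\sum_{M\le L/4}P_MfP_L,\qquad\Pi'_f=\sum_{M\ge L/2}P_MfP_L .$$
Since $\|P_MfP_L\|_{L^2\to L^2}\lesssim\max(L,M)^a\|f\|_{\mathcal C^{-a}}$, we have
$$\|\Pi_f\|_{H^s\to L^2}+\|\Pi'_f\|_{L^2\to H^{s-1}}\lesssim\|f\|_{\mathcal C^{-a}}.\tag6$$
In particular, multiplication by $f$ maps $H^s$ to $H^{s-1}$ with the same bound.

Put $\lambda_N=c_N-c_N^*$ and $\Lambda=\langle\nabla\rangle$. The homogeneous equation is
$$\partial_t^2\phi=\Delta\phi+2iA^\mu\partial_\mu\phi-(Q+R-\lambda_Nt)\phi .$$
The Lorenz condition gives $\Pi_{A^\mu}\partial_\mu\phi=\partial_\mu(\Pi_{A^\mu}\phi)$. With the modified momentum $\psi=\partial_t\phi-2i\Pi_{A^0}\phi$, the equation becomes
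$$\begin{aligned}\partial_t\phi&=\psi+2i\Pi_{A^0}\phi,\\ \partial_t\psi&=-\Lambda^2\phi+2i\big(\partial_j\Pi_{A^j}\phi+\Pi'_{A^0}\psi+\Pi'_{A^j}\partial_j\phi\big)\\&\qquad-Q\phi+\big(1-R-4\Pi'_{A^0}\Pi_{A^0}\big)\phi+\lambda_Nt\,\phi .\end{aligned}\tag7$$

Let $\mathcal E(t)$ be the unitary group on $\mathcal H^s$ of the free system $\partial_t(\phi,\psi)=(\psi,-\Lambda^2\phi)$. Let $\mathcal V(t)$ collect the other terms of (7), and set
$$X(t)=\int_0^t\mathcal E(-r)\mathcal V(r)\mathcal E(r)\,dr=X^A+X^Q+X^R+X^\lambda .$$
Here $X^A$ comes from the terms with prefactor $2i$. The paths $X^Q$, $X^R$, $X^\lambda$ come from the three terms in the last line of (7), in that order. With $U$ as in Lemma 5,
$$S_N(t,r)=G(t)\,\mathcal E(t)\,U(t,r)\,\mathcal E(-r)\,G(r)^{-1},\tag8$$
where $G(t)^{\pm1}(\phi,\psi)=(\phi,\psi\pm2i\Pi_{A^0(t)}\phi)$. By (4) and (6),
$$\|X^R(t_2)-X^R(t_1)\|_p\lesssim|t_2-t_1|.\tag9$$

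To estimate $X^A$ and $X^Q$ we use the half waves $u_\epsilon=\frac12(\phi-i\epsilon\Lambda^{-1}\psi)$, $\epsilon=\pm1$. The coordinates $\langle l\rangle^s\hat u_\epsilon(l)$ identify $\mathcal H^s$ with $\ell^2$, up to a constant factor. In these coordinates $\mathcal E(t)$ is multiplication by $e^{i\epsilon t\langle l\rangle}$.

## 4. The two operator estimates

Throughout this section, $0\le t_1<t_2\le T$ and $h=t_2-t_1\le1$.

**Proposition 6.** *For all $p<\infty$, $\|X^A(t_2)-X^A(t_1)\|_p\lesssim h^{1-a}$.*

*Proof.* By (7), the matrix entry from $(\epsilon,l)$ to $(\epsilon',m)$ is
$$i\mathfrak c\int_{t_1}^{t_2}e^{it(\epsilon\langle l\rangle-\epsilon'\langle m\rangle)}\big(\hat A^0+v\cdot\hat{\mathbf A}\big)(t,k)\,dt,\qquad k=m-l,\tag{10}$$
where
$$(\mathfrak c,v)=\begin{cases}\big((\langle m\rangle/\langle l\rangle)^s,\ \epsilon'm/\langle m\rangle\big)&\text{for pairs $(m,l)$ in }\Pi,\\ \big(\epsilon\epsilon'(\langle l\rangle/\langle m\rangle)^{1-s},\ \epsilon l/\langle l\rangle\big)&\text{for pairs $(m,l)$ in }\Pi'.\end{cases}$$
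The part with $k=0$ has norm $\lesssim h\sup_t|\bar A|$.

Fix the signs $\epsilon,\epsilon'$, and let $Y$ be the part with $K\le|k|<2K$. For $j\in K\mathbb Z^d$, let $Y^j$ be its restriction to the columns $l\in j+[0,K)^d$. The row supports of the $Y^j$ have bounded overlap, so $\|Y\|\lesssim\sup_j\|Y^j\|$.

*Step 1: a single block.* Put $K_0=\min(K,\langle m\rangle)$ on $\Pi$ and $K_0=\min(K,\langle l\rangle)$ on $\Pi'$. On $\Pi$ we have $\langle m\rangle\le\langle l\rangle/2$, so $\langle l\rangle\asymp K$. On $\Pi'$ we have $\langle m\rangle\gtrsim\max(\langle l\rangle,K)$. In both cases
$$|\mathfrak c|\lesssim(K_0/K)^a .$$

Let $\Omega_\sigma=\epsilon\langle l\rangle+\sigma|k|-\epsilon'\langle m\rangle$. By (3) and stochastic Fubini, (10) is a Wiener integral whose kernel has norm
$$F\lesssim K^{b-d/2}|\mathfrak c|\Big(\mathsf m_h(\Omega_0)+\sum_{\sigma=\pm1}|v-\sigma\omega|\,\mathsf m_h(\Omega_\sigma)\Big).$$

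The null structure is the inequality
$$|v-\sigma\omega|^2\le2(1-\sigma\omega\cdot v)\lesssim|\Omega_\sigma|/K_0,\qquad\sigma=\pm1.\tag{11}$$
The first bound holds because $|v|\le1$. On $\Pi'$, the second follows from
$$2\langle l\rangle|k|(1-\sigma\omega\cdot v)=\big|(\epsilon\langle l\rangle+\sigma|k|)^2-\langle m\rangle^2\big|\le2|\Omega_\sigma|(\langle l\rangle+|k|).$$
On $\Pi$, it follows from
$$2\langle m\rangle|k|(1-\sigma\omega\cdot v)=\big|(\epsilon'\langle m\rangle-\sigma|k|)^2-\langle l\rangle^2\big|\le2|\Omega_\sigma|(\langle m\rangle+|k|).$$

Since $|v-\sigma\omega|\le2$ and $2a<1$, we obtain for $\sigma=\pm1$
$$\mathfrak c^2|v-\sigma\omega|^2\mathsf m_h(\Omega_\sigma)^2\lesssim\Big(\frac{K_0}K\Big)^{2a}\Big(\frac{|\Omega_\sigma|}{K_0}\Big)^{2a}\mathsf m_h(\Omega_\sigma)^2\le K^{-2a}h^{2-2a}.$$
With either $l$ or $m$ fixed, Lemma 4(a) gives
$$\sum_k\mathsf m_h(\Omega_0)^2\lesssim\min(K^{d-1}h,K^dh^2)\le K^{d-2a}h^{2-2a}.$$
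Hence Lemma 3 yields
$$\|Y^j\|_p\lesssim K^{d/p+b-a}h^{1-a}.\tag{12}$$

*Step 2: the supremum over $j$.* Let $\mathcal M=\sum_{K\le|k|<2K}\|\hat A(\cdot,k)\|_{C^1[0,T]}$. By (2) and Doob's inequality, $\|\mathcal M\|_p\lesssim K^{d+1}$. We use the fact that a matrix whose $k$-th diagonal is bounded by $x_k$ has norm at most $\sum_kx_k$.

Put $D=K^{(d+4)/a}$, and call $j$ *far* if $|j|\ge100dD$. For far $j$, only $\Pi'$ occurs.

If $\epsilon\ne\epsilon'$ and $j$ is far, the phase in (10) has modulus at least $D$. Integration by parts and the trivial bound give
$$\|Y^j\|\lesssim\min(h,D^{-1})\mathcal M\le h^{1-a}K^{-d-4}\mathcal M.$$

If $\epsilon=\epsilon'$ and $j$ is far, then with $e=j/|j|$,
$$\mathfrak c=1+O(K/D),\qquad v=\epsilon e+O(K/D),\qquad\langle m\rangle-\langle l\rangle=e\cdot k+O(K^2/D).$$
So if two far points have directions within $1/D$ of each other, their blocks differ by $O(hK^2D^{-1}\mathcal M)$ in norm after translating the indices.

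In either case there is a deterministic set $\mathcal J$ of $O(D^d)$ points such that
$$\sup_j\|Y^j\|\le\max_{j\in\mathcal J}\|Y^j\|+Ch^{1-a}K^{-d-2}\mathcal M .$$
By (12),
$$\|Y\|_p\lesssim\big((DK)^{d/p}K^{b-a}+K^{-1}\big)h^{1-a}.$$
For large $p$ this is summable in $K$. Smaller $p$ follow by Hölder's inequality. ∎

**Proposition 7.** *Let $b_*=\max(b,2b-\vartheta/2)$ and $\kappa^2=\sum_{M\le N}M^{2b_*-2\min(s,1-s)}$. For all $p<\infty$,*
$$\|X^Q(t_2)-X^Q(t_1)\|_p\lesssim t_2\,\kappa\,h^{1-\vartheta/2}.$$

*Proof.* The matrix entry from $(\epsilon,l)$ to $(\epsilon',m)$ is
$$\frac{i\epsilon'}2\langle m\rangle^{s-1}\langle l\rangle^{-s}\int_{t_1}^{t_2}e^{it(\epsilon\langle l\rangle-\epsilon'\langle m\rangle)}\hat Q(t,m-l)\,dt .$$
By (2), this is a double Wiener–Itô integral with kernels supported in $[0,t_2]^2$ and $|k_1|,|k_2|\lesssim N$. With $g(k)=\langle k\rangle^{2b-d}$, the kernels satisfy
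$$F^2\lesssim t_2^2\,\frac{g(k_1)g(k_2)}{\langle l\rangle^{2s}\langle m\rangle^{2-2s}}\sum_{\sigma_1,\sigma_2\in\{0,\pm1\}}\mathsf m_h\big(\epsilon\langle l\rangle-\epsilon'\langle m\rangle+\sigma_1|k_1|+\sigma_2|k_2|\big)^2 .$$
Since $0<4b<d$, we have $g*g(n)\lesssim\langle n\rangle^{4b-d}$. Also, $\sum_{|l|\lesssim L}\langle n-l\rangle^{z-d}\lesssim L^z$ for $0<z<d$, uniformly in $n$.

Decompose the matrix according to the dyadic size $L$ of $\min(\langle l\rangle,\langle m\rangle)$. The bound on $F$ is symmetric under $(l,s)\leftrightarrow(m,1-s)$. So it suffices to treat the piece $L\le\langle l\rangle<2L$, $\langle m\rangle\ge L$, which has $O(L^d)$ columns. We bound the sums of $F^2/t_2^2$ required by Lemma 3.

*Fixed $m$, or fixed $l$ with $\langle m\rangle\le8L$.* Using $\mathsf m_h\le h$, the sum is $\lesssim h^2L^{4b-2}$.

*Fixed $n=l+k_i$.* The sum is
$$\lesssim h^2\sum_{\langle l\rangle\ge L}\langle l\rangle^{-2s}g(n-l)\sum_{\langle m\rangle\ge L}\langle m\rangle^{2s-2}g(m-n)\lesssim h^2L^{4b-2},$$
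because $b<\min(s,1-s)$.

*Fixed $l$ with $\langle m\rangle>8L$.* Put $n=m-l$, so that $\langle n\rangle\asymp\langle m\rangle\lesssim N$. Let $K$ be the dyadic size of the smaller of $|k_1|$, $|k_2|$, and sum over that variable using Lemma 4(b). The bound of Lemma 4(b) also holds here for $\sigma_1=\sigma_2=0$, since the phase then has modulus $\gtrsim\langle n\rangle$. Thus
$$\begin{aligned}\sum_{k_1+k_2=n}g(k_1)g(k_2)\,\mathsf m_h(\cdots)^2&\lesssim h^{2-\vartheta}\sum_KK^{2b}\max(K,\langle n\rangle)^{2b-d}\min(K,\langle n\rangle)^{-\vartheta}\\&\lesssim h^{2-\vartheta}\langle n\rangle^{2b_*-d}.\end{aligned}$$
Summing over $m$ gives $h^{2-\vartheta}L^{-2s}\kappa^2$.

Since $b<1/2$ and $\kappa\ge1$, Lemma 3 bounds the piece by $L^{d/p-c}\,t_2\kappa h^{1-\vartheta/2}$, with $c>0$ independent of $p$. Take $p$ large and sum over $L$. ∎

## 5. Proof of Theorem 1

**(i)** Let $s_*<s<1-s_*$. Choose $b$ slightly larger than $\max(\alpha,0)$. If $d\ge3$, choose $\vartheta\in(2b,1)$. Then $b_*<\min(s,1-s)$, so $\kappa\lesssim1$. Choose $a$ as in Section 3, and choose
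$$\tfrac12<\beta<\min(1-a,\,1-\vartheta/2).$$

Here $X^\lambda=0$. Propositions 6 and 7, the bound (9) and Kolmogorov's criterion bound $|X_N|_{[0,T]}$ in every moment, uniformly in $N$.

The two propositions use only the support of $w$ and the upper bounds on $|w(k)|$ and $|w(k_1)w(k_2)|$. Moreover,
$$|w_{2N}(k)-w_N(k)|\lesssim N^{\alpha-b}\langle k\rangle^{b+1-d/2}.$$
They therefore apply to differences, with a gain of $N^{\alpha-b}$. Differences of $X^R$ are controlled by (4), (6) and the convergence of $R$. So for some $\delta_0>0$,
$$\big\||X_{2N}-X_N|_{[0,T]}\big\|_p\lesssim N^{-2\delta_0}.$$
By Borel–Cantelli, $|X_{2N}-X_N|_{[0,T]}=O(N^{-\delta_0})$ almost surely. After decreasing $\delta_0$, (4) and (6) give the same rate for $G_{2N}^{\pm1}-G_N^{\pm1}$ in $C^\theta_t$, in operator norm.

Lemma 5(a) and (8) now give, almost surely,
$$\sup_{t,r\in[0,T]}\|S_{2N}(t,r)-S_N(t,r)\|_{\mathcal H^s\to\mathcal H^s}=O(N^{-\delta_0}).\tag{13}$$
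Taking countably many $T$ and $s$ and interpolating proves (i).

**(ii)** The convergence of $A_N[t]$ follows from (4). Conditionally on $W$, variation of constants gives
$$\phi_N[t]=S_N(t,0)(\phi_0,\phi_1)-z_N(t),\qquad z_N(t)=\int_0^tS_N(t,r)(0,dZ_r).$$
By (i), the first term converges for all data simultaneously. It remains to treat $z_N$.

Put $s'=1-d/2-\delta$. Use the proof of (i) with $s=1/2$, and take $\theta<\min(\delta,1/2-a)$ small. Every bounded operator $B:H^{-1/2}\to\mathcal H^{1/2-\theta}$ satisfies
$$\|B\|_{\mathrm{HS}(L^2,\mathcal H^{s'})}\lesssim\|B\|_{H^{-1/2}\to\mathcal H^{1/2-\theta}}.\tag{14}$$
Indeed, $P_MBP_L:L^2\to\mathcal H^{s'}$ has rank $O(\min(L,M)^d)$ and norm $\lesssim L^{-1/2}M^{(1-d)/2-\delta+\theta}\|B\|$. The resulting Hilbert–Schmidt bounds are summable in $L$ and $M$.

The group $\mathcal E(t)$ is $\theta$-Hölder as a map $\mathcal H^{1/2}\to\mathcal H^{1/2-\theta}$. By (4), (6), (8) and Lemma 5(a), so is $S_N(\cdot,r)$, uniformly in $N$ and $r$. Combining this with (13), the difference $\mathcal D_N=S_{2N}-S_N$ satisfies
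$$\|\mathcal D_N(t,r)-\mathcal D_N(t',r)\|_{\mathcal H^{1/2}\to\mathcal H^{1/2-\theta}}\le C(W)\min(N^{-\delta_0},|t-t'|^\theta).$$
Since $Z$ is independent of $W$, Itô's isometry together with (13) and (14) gives
$$\mathbb E\Big[\big\|(z_{2N}-z_N)(t)-(z_{2N}-z_N)(t')\big\|^2_{\mathcal H^{s'}}\,\Big|\,W\Big]\le C(W)N^{-\delta_0}|t-t'|^\theta .$$
The process is conditionally Gaussian and vanishes at $t=0$. By Kolmogorov's criterion,
$$\mathbb E\big[\|z_{2N}-z_N\|_{C_t\mathcal H^{s'}}\mid W\big]\le C(W)N^{-\delta_0/2}.$$
This is summable over dyadic $N$, which proves (ii).

Finally, the symbols $w_N$ for two different cutoffs $\rho$ obey the same difference bound as $w_{2N}-w_N$. The same estimates show that the limits agree. ∎

## 6. Proof of Theorem 2(a)

Let $d=2$ and $3/8\le\gamma<1/2$. Take $s=1/2$, $b=\gamma<a<1/2$ and $1/2<\beta<1-a$. Then
$$\kappa^2=\sum_{M\le N}M^{4\gamma-3/2}\longrightarrow\infty,\qquad\kappa^2\lesssim N^{1/2}.$$
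We show that the second-order term in Lemma 5(b) moves the mean of $\partial_t\phi_N$ by a fixed amount in a time that tends to zero.

Let $\mathbf e=(1,0)$ and $\ell(\phi,\psi)=\hat\psi(0)$. Define $\Xi(t)=\ell\big(\int_0^tdX^Q\,X^Q\mathbf e\big)$. Explicitly,
$$\Xi(t)=\int_0^t\!\!\int_0^{t_1}\cos t_1\cos t_2\int_{\mathbb T^2}Q(t_1)\,\frac{\sin((t_1-t_2)\Lambda)}{\Lambda}Q(t_2)\,\frac{dx}{(2\pi)^2}\,dt_2\,dt_1 .$$

**Lemma 8.** *There are $c_1,C_1>0$ such that, for every positive sequence $t_N\to0$,*
$$c_1\kappa^2t_N^{7/2}-o(1)\le\mathbb E\,\Xi(t_N)\le C_1\kappa^2t_N^{7/2}+o(1).$$

*Proof.* Put $\tau=t_1-t_2\in(0,1]$. The operator $\sin(\tau\Lambda)/\Lambda$ is convolution with the nonnegative kernel
$$\mathcal K_\tau(x)=\frac{\cos\sqrt{\tau^2-|x|^2}}{2\pi\sqrt{\tau^2-|x|^2}}\mathbf 1_{|x|<\tau}\asymp\frac{\mathbf 1_{|x|<\tau}}{\sqrt{\tau^2-|x|^2}} .$$
Let $C^{\mu\nu}=\mathbb E[\tilde A^\mu(t_1,x)\tilde A^\nu(t_2,0)]$. By spatial stationarity and Wick's formula,
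$$\mathbb E\,\Xi(t)=\int_0^t\!\!\int_0^{t_1}\cos t_1\cos t_2\int_{\mathbb R^2}\mathcal K_\tau(x)\,2C_{\mu\nu}C^{\mu\nu}\,dx\,dt_2\,dt_1.\tag{15}$$

*Step 1: the covariance.* Define
$$\mathsf C(\tau,x)=\sum_{k\ne0}\frac{w(k)^2}{|k|^2}\cos(\tau|k|)e^{ik\cdot x},\qquad\mathsf S(\tau,x)=-i\sum_{k\neq0}\frac{w(k)^2}{|k|^2}\,\omega\sin(\tau|k|)e^{ik\cdot x}.$$
Apply Itô's isometry to (2). The terms that oscillate in the integration variable contribute $O(\sum_{k\ne0}|k|^{2\gamma-3})=O(1)$. So, up to $O(1)$ errors,
$$C^{ij}=\tfrac{t_2}2\delta^{ij}\mathsf C(\tau,x),\qquad C^{0j}=C^{j0}=\tfrac{t_2}2\mathsf S_j(\tau,x),\qquad C^{00}=\tfrac{t_2}2\mathsf C(\tau,x)+t_2\mathsf C(0,x).\tag{16}$$

*Step 2: behaviour near the light cone.* Let $0\le\tau\le1$ and $0<|x|\le1$. Replacing $\langle k\rangle^{2\gamma}$ by $|k|^{2\gamma}$ costs $O(1)$. Insert a smooth radial cutoff that vanishes near $k=0$ and equals $1$ for $|k|\ge1$, and apply Poisson summation.

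The term indexed by $y\in2\pi\mathbb Z^2\setminus\{0\}$ has phase $k\cdot(x+y)\pm\tau|k|$, whose gradient has size $\gtrsim|y|$. Its amplitude is a symbol of order $2\gamma-2$, uniformly in $N$. Three integrations by parts bound this term by $O(|y|^{-3})$. Removing the cutoff from the term $y=0$ costs $O(1)$.

In polar coordinates, with $\mathrm J_0,\mathrm J_1$ the Bessel functions, we obtain
$$\begin{aligned}\mathsf C&=2\pi\int_0^\infty r^{2\gamma-1}\rho(r/N)^2\cos(\tau r)\,\mathrm J_0(r|x|)\,dr+O(1),\\ \mathsf S&=2\pi\frac x{|x|}\int_0^\infty r^{2\gamma-1}\rho(r/N)^2\sin(\tau r)\,\mathrm J_1(r|x|)\,dr+O(1).\end{aligned}$$
Up to errors $O(\min(z^{-1/2},z^{-3/2}))$, we have
$$\mathrm J_0(z)=\sqrt{\tfrac2{\pi z}}\cos(z-\tfrac\pi4),\qquad \mathrm J_1(z)=\sqrt{\tfrac2{\pi z}}\sin(z-\tfrac\pi4).$$
These errors contribute $O(|x|^{-2\gamma})$, since $1/4<\gamma<3/4$. Set
$$\Phi(u)=\int_0^\infty r^{2\gamma-3/2}\rho(r/N)^2\cos(ru+\tfrac\pi4)\,dr.$$
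By the product-to-sum formulas, the main terms of $\mathsf C$ and of the radial component of $\mathsf S$ are, respectively,
$$\sqrt{2\pi/|x|}\,\big(\Phi(\tau-|x|)\pm\Phi(-\tau-|x|)\big).$$

Splitting at $r=1/|u|$ and integrating by parts gives
$$|\Phi(u)|\lesssim\min(N,|u|^{-1})^{2\gamma-1/2}.\tag{17}$$
Recall that $\int_0^\infty r^{z-1}e^{ir}dr=\Gamma(z)e^{i\pi z/2}$ for $0<z<1$. By rescaling, for $u>0$,
$$u^{2\gamma-1/2}\Phi(u)\longrightarrow\Gamma(2\gamma-\tfrac12)\cos(\pi\gamma)>0\quad\text{as }Nu\to\infty.\tag{18}$$

Put $H=\sqrt{2\pi/|x|}\,\Phi(\tau-|x|)$. By (17), up to errors $O(|x|^{-2\gamma})$,
$$\mathsf C(\tau,x)=H,\qquad\mathsf S(\tau,x)=\frac{x}{|x|}H,\qquad\mathsf C(0,x)=0.$$
In the Minkowski contraction of (16), the temporal, mixed and spatial components contribute $1$, $-2$ and $2$ times $t_2^2H^2/4$. Absorbing the cross terms, we obtain
$$\tfrac14t_2^2H^2-C|x|^{-4\gamma}\le2C_{\mu\nu}C^{\mu\nu}\le t_2^2H^2+C|x|^{-4\gamma}.$$

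*Step 3: integration.* Since $\gamma<1/2$, we have $\int\mathcal K_\tau|x|^{-4\gamma}dx\lesssim\tau^{1-4\gamma}$. This contributes $O(t_N^{3-4\gamma})=o(1)$ to (15). For the main term,
$$\int\mathcal K_\tau H^2\,dx\asymp\tau^{-1/2}\int_0^\tau\Phi(u)^2u^{-1/2}\,du .$$
By (17), the last integral is $\lesssim\kappa^2$. By (18), it is $\gtrsim\kappa^2$ when $\tau\ge N^{-1/2}$ and $N$ is large.

Finally, $\int_0^t\int_0^{t_1}t_2^2\tau^{-1/2}dt_2\,dt_1\asymp t^{7/2}$, and the region $\tau\ge t/2$ contributes a fixed fraction of this. This proves the upper bound, and the lower bound when $t_N\ge2N^{-1/2}$. When $t_N<2N^{-1/2}$ we have $\kappa^2t_N^{7/2}=o(1)$, and the lower bound holds because the main term is nonnegative. ∎

**Proof of Theorem 2(a).** The solutions with forcing $\zeta$ and $-\zeta$ have the same law, and their average is the homogeneous solution. Tightness with forcing would therefore imply tightness without it. So we may take $\zeta=0$.

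Let $y_N(t)=\ell(S_N(t,0)\mathbf e)$ be the spatial mean of $\partial_t\phi_N$. Then $y_N(0)=0$. It suffices to find $c>0$ and $t_N\to0$ such that
$$\mathbb P(|y_N(t_N)|\ge c)\ge c\quad\text{for all large }N.\tag{19}$$

Fix a small $\eta>0$ and define $h=h_N$ by
$$\kappa^2h^{7/2}+|\lambda_N|h^2=\eta^2 .$$
Then $h\to0$. Below, constants are independent of $\eta$, and limits are taken as $N\to\infty$ with $\eta$ fixed. On $I=[0,h]$, Propositions 6 and 7, the bound (9) and Kolmogorov's criterion give
$$\big\||X^Q|_I\big\|_4\lesssim\kappa h^{7/4}\le\eta,\qquad|X^\lambda|_I\lesssim\eta^2,\qquad|X^A+X^R|_I\to0\ \text{ in probability}.\tag{20}$$

Put $\Upsilon(t)=\Xi(t)+\lambda_Nt^2/2$ and $f(t)=\mathbb E\Upsilon(t)$. By Lemma 5(b) and (20), $\|\Upsilon(t)\|_2\lesssim\eta^2$ on $I$.

The counterterm cannot cancel $\mathbb E\,\Xi$ at two well separated times. Indeed, choose $\theta_0\in(0,1)$ with $C_1\theta_0^{3/2}\le c_1/2$. Lemma 8 gives
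$$\begin{aligned}f(h)-\theta_0^{-2}f(\theta_0h)&\ge\tfrac{c_1}2\kappa^2h^{7/2}-o(1),\\ \tfrac12|\lambda_N|h^2&\le|f(h)|+C_1\kappa^2h^{7/2}+o(1).\end{aligned}$$
Hence for large $N$ there is $t_N\in\{h,\theta_0h\}$ with $|f(t_N)|\gtrsim\eta^2$. By the Paley–Zygmund inequality, there are $c_2,c_3>0$ such that
$$\mathbb P\big(|\Upsilon(t_N)|\ge c_2\eta^2\big)\ge c_3.\tag{21}$$

Choose $C_2$ so that the event $\{|X^Q|_I\le C_2\eta\}$ has probability at least $1-c_3/2$. On this event we expand $\ell(U(t_N,0)\mathbf e)$ by Lemma 5(b), taking $\eta$ small. We write $o_{\mathbb P}(1)$ for terms tending to zero in probability. The terms of the expansion are as follows.

- We have $\ell(\mathbf e)=0$, and all terms containing $X^A+X^R$ are $o_{\mathbb P}(1)$.
- We have $\ell(X^\lambda(t_N)\mathbf e)=\lambda_N\int_0^{t_N}r\cos^2r\,dr=\lambda_Nt_N^2/2+o(1)$.
- We have $\ell(X^Q(t_N)\mathbf e)=-\int_0^{t_N}\cos^2r\,\hat Q(r,0)\,dr=o_{\mathbb P}(1)$, because $\mathbb E|\hat Q(r,0)|^2\lesssim\sum_{k\neq0}|k|^{4\gamma-4}<\infty$.
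- The second-order term containing only $X^Q$ is $\Xi(t_N)$.
- The second-order terms containing $X^\lambda$, and the remainder, are $O(\eta^3)+o_{\mathbb P}(1)$.

Moreover, $G(0)=1$ and $\|\ell\circ\mathcal E(t)-\ell\|\lesssim t$. By (4) and (6), $\|G(t_N)-1\|=o_{\mathbb P}(1)$. So (8) gives, on this event,
$$y_N(t_N)=\Upsilon(t_N)+O(\eta^3)+o_{\mathbb P}(1).$$
For sufficiently small $\eta$, this and (21) imply (19). ∎

## 7. Proof of Theorem 2(b)

We use geometric optics at fixed $N$. Define the integral of the potential along a light ray,
$$\Psi_N(t,x)=\int_0^t(A_N^0+A_N^1)(r,x+(t-r)e_1)\,dr .$$
It is real, $C^2$ in $t$ and smooth in $x$. It satisfies $(\partial_t-\partial_1)\Psi_N=A_N^0+A_N^1$.

For $j\in\mathbb N$, apply $D_\mu D^\mu+c_Nt$ to $e^{ij(x_1+t)}e^{i\Psi_N}$. The terms of order $j^2$ and $j$ cancel, so the result is $O(j^{s-1})$ in $C_tH^{s-1}$. The initial datum of this function is $(1,ij)e^{ijx_1}$. It does not depend on $N$, and its $\mathcal H^s$ norm is $(\sqrt2+o(1))j^s$.

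By the energy estimate at fixed $N$, the homogeneous solution with this datum equals $e^{ij(x_1+t)}e^{i\Psi_N}$ up to $O(j^{s-1})$ in $H^s$. For smooth $f$ we have $j^{-s}\|e^{ijx_1}f\|_{H^s}\to\|f\|_{L^2}$, with normalized measure. Letting $j\to\infty$ gives
$$\|S_{N'}(T,0)-S_N(T,0)\|_{\mathcal H^s\to\mathcal H^s}\ge2^{-1/2}\big\|e^{i\Psi_{N'}(T)}-e^{i\Psi_N(T)}\big\|_{L^2}.\tag{22}$$

The variable $\Psi_{N'}(T,x)-\Psi_N(T,x)$ is a centered Gaussian. Its variance $V$ does not depend on $x$ and is the sum of the variances of the Fourier modes. Keep only the modes $k\neq0$ with $k\cdot e_1=0$. For these modes, (2) shows that $\hat A^0$ and $\hat A^1$ are independent, and that
$$\int_0^T\hat A^0(r,k)\,dr=\frac{iw(k)}{|k|}\int_0^T\Big(T-r-\frac{\sin((T-r)|k|)}{|k|}\Big)\omega\cdot dW_k(r).$$
Hence, for a constant $C$ depending on $\rho$ and $T$,
$$V\gtrsim\sum_{\substack{k\in\mathbb Z^{d-1}\\ CN\le|k|\le N'/C}}|k|^{2\gamma-2}.$$
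Since $\gamma\ge(3-d)/2$, this tends to infinity as $N'\to\infty$ with $N$ fixed.

The squared $L^2$ norm in (22) is at most $4$, and its mean is $2-2e^{-V/2}\to2$. So for every $N$ and all sufficiently large $N'$, the left side of (22) is at least $2^{-1/2}$ with probability at least $1/4$. No subsequence is therefore Cauchy in probability. ∎
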